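\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hcR}{\widehat{\mathcal{R}}}
\newcommand{\bchi}{{\overline{\chi}}}
\newcommand{\boE}{\mathbf{E}}
\newcommand{\tH}{{\widetilde{H}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\uw}{\underline{w}}
\newcommand{\Hph}{H_{\mathrm{ph}}}
\newcommand{\Pred}{P_{\mathrm{red}}}
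\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vev}[1]{\langle #1 \rangle_\Omega}

\begin{document}

\title{A Short Proof of the Flow Property of Spectral Renormalization
with the Smooth Feshbach--Schur Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Bach, Ballesteros and Geisler showed that spectral renormalization
with the smooth Feshbach--Schur map is a flow, if the auxiliary
operator is kept equal to the free field energy. We give a short,
self-contained proof of this theorem under weaker hypotheses. The map
is written as $T+W\mapsto T+\chi W(1+GW)^{-1}\chi$, where $G$ is the
propagator of the eliminated modes. These propagators add under
composition, and one factorization of $1+GW$ then yields the semigroup
law together with the statement about domains. The spectral parameter
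is treated by Rouch\'e's theorem. Neither isospectrality nor the
invertibility of the Hamiltonian is used.

\section{Introduction}\label{sec:intro}

Spectral renormalization \cite{BFS98a,BFS98b} locates eigenvalues and
resonances of Hamiltonians on Fock space by eliminating degrees of
freedom one energy scale after another. Each step consists of a
Feshbach--Schur map, a dilation, and a change of the spectral
parameter. The first version of the method used spectral projections.
These were replaced by smooth cutoffs in \cite{BCFS03}; see also
\cite{GH08}.

For projections, Bach, Ballesteros and Fr\"ohlich \cite{BBF15} found a
change $\boE_\alpha$ of the spectral parameter for which the
renormalization maps $\cR_\alpha$ form a semigroup in the scale
$\alpha$. They left the smooth case open. It was settled by Bach,
Ballesteros and Geisler \cite[Theorems~2.13, 2.15 and~4.6]{BBG25},
whose main result is the pair of identities
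\begin{align}\label{eq:intro-flow}
\boE_{\alpha+\beta,H} \ = \ \boE_{\alpha,H}\circ\boE_{\beta,\cR_\alpha(H)}\,,
\qquad
\cR_{\alpha+\beta}(H) \ = \ \cR_\beta\big(\cR_\alpha(H)\big)\,.
\end{align}
Theirs is the only earlier proof that we know. Its longest part shows
that $H$ lies in the domain of the map at scale $\alpha+\beta$. For
this, the Feshbach--Schur map is re-expanded around a second auxiliary
operator, a further partition of unity is built from quotients of
cutoffs, and isospectrality is applied to that partition. The
semigroup law is then checked on inverses. One therefore has to find
spectral parameters at which $H$ is invertible and to continue
analytically from there.

The proof given here needs none of these steps. With
$G_\chi=(1-\chi^2)T^{-1}$, it rests on the two formulas
\begin{align}\label{eq:intro-idea}
F_\chi(T+W) \ = \ T+\chi W(1+G_\chi W)^{-1}\chi\,,
\qquad
G_{\chi'\chi} \ = \ G_\chi+\chi G_{\chi'}\chi\,.
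\end{align}
In the first one the complementary cutoff $\bchi$ and the subspace on
which one inverts have disappeared. The second one makes
$1+G_{\chi'\chi}W$ a product of two factors, one for each step. This
gives $F_{\chi'}\circ F_\chi=F_{\chi'\chi}$ for arbitrary cutoffs,
domains included. The first formula also gives the single estimate
needed to construct $\boE_\alpha$.

The ingredients have a history. The definition of the flow is taken
from \cite{BBF15,BBG25}, and the scalar identity behind the second
formula in \eqref{eq:intro-idea} occurs in
\cite[proof of Theorem~4.1]{BBG25}. For projections, the composition
law is the quotient formula for Schur complements \cite{CH69}; compare
\cite[Lemma~VIII.1]{BBF15}. For nested smooth cutoffs, meaning
$\chi'\chi=\chi'$, composition identities appear in
\cite{BCFS07,Chen08}, and the choice $T=\Hph$ is already made in
\cite{BCFS07}. The expression $W(1+GW)^{-1}$ is the transition
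operator of scattering theory. That it composes by adding propagators
is familiar in physics, from the Wilson--Polchinski renormalization
group \cite{Pol84} and, in nearly the present form, from the
Bloch--Horowitz equation with a smooth cutoff \cite{BFRS07}. Our
contribution is to observe that this elementary algebra suffices for
\eqref{eq:intro-flow}.

Two points in the statement of \cite{BBG25} require care. First,
Definition~2.9 there displays $\Hph+z$ as the auxiliary operator,
whereas the text before Theorem~2.15 and the proofs use $\Hph$. We
follow the proofs. Second, $\boE_{\alpha+\beta}$ is a branch of an
inverse function, and this branch has to be specified. We do so under
the original hypotheses, and we show that it is the branch constructed
in \cite{BBG25} whenever the smallness conditions of that construction
hold at scale $\alpha+\beta$; see Remark~\ref{rem:branch}. As in
\cite{BBG25}, the smallness of $\cR_\alpha(H)$ at scale $\beta$ is a
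hypothesis. The contraction estimates announced there are not our
subject.

\subsection{Organization of the Paper}

Section~\ref{sec:results} contains the definitions and all results.
The composition law, Theorem~\ref{thm:comp}, is proved in
Section~\ref{sec:SFM}. The main results, Theorems~\ref{thm:spec} and
\ref{thm:flow}, are proved in
Sections~\ref{sec:rescaled}--\ref{sec:flow}. Section~\ref{sec:example}
gives an example concerning the choice of branch and is not needed for
the proofs.

\section{Mathematical Framework and Main Results}\label{sec:results}

\subsection{The Smooth Feshbach--Schur Map}\label{sec:res-SFM}

Fix a self-adjoint operator $T\ge0$ on a Hilbert space $\fH$. A
\emph{cutoff} is a Borel function $\chi:[0,\infty)\to[0,1]$ that
equals $1$ near $0$. We put $\bchi=\sqrt{1-\chi^2}$ and write $\chi$,
$\bchi$ also for the operators $\chi(T)$, $\bchi(T)$. The space
$\fH_\bchi=\overline{\Ran\bchi}$ is a spectral subspace of $T$, and
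the restriction $T_\bchi$ of $T$ to it has a bounded inverse.
``Invertible'' will always mean that there is an everywhere defined
bounded inverse.

\begin{definition}
Let $H=T+W$ with $W\in\cB(\fH)$. We write $H\in\dom F_\chi$ if
$H_\bchi:=T_\bchi+\bchi W\bchi$ is invertible on $\fH_\bchi$. In this
case the \emph{smooth Feshbach--Schur map} is given by
\begin{align}\label{eq:F}
F_\chi(H) \ := \ T+\chi W\chi-\chi W\bchi\,H_\bchi^{-1}\,\bchi W\chi\,.
\end{align}
\end{definition}

We regard $F_\chi(H)$ as an operator on all of $\fH$, so that it is
again a bounded perturbation of $T$. More generally, an operator given
on a spectral subspace of $T$ is extended by $T$ on the orthogonal
complement. All terms in \eqref{eq:F} are then block diagonal, and $W$
vanishes on the added block. The extension therefore affects neither
membership in $\dom F_\chi$ nor the value of $F_\chi$ on the original
subspace. In particular, our identities restrict to the subspaces used
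in \cite{BBG25}.

\begin{theorem}[Composition Law]\label{thm:comp}
Let $\chi,\chi'$ be cutoffs and $H\in\dom F_\chi$. Then
$F_\chi(H)\in\dom F_{\chi'}$ if and only if $H\in\dom F_{\chi'\chi}$,
and in this case
\begin{align}
F_{\chi'}\big(F_\chi(H)\big) \ = \ F_{\chi'\chi}(H)\,.
\end{align}
\end{theorem}

\subsection{The Renormalization Flow}\label{sec:res-RF}

\subsubsection{Operators on Fock Space}

From now on $\fH=\fF$ is the boson Fock space over
$L^2(\mathbb{R}^3)$, and $T=\Hph$ is the second quantization of $|k|$.
The vacuum is $\Omega$, and $\vev{A}=\langle\Omega,A\Omega\rangle$.
Let $D(r)=\{z\in\mathbb{C}:|z|<r\}$. We fix $0<r_Z<\frac14$ and set
\begin{align}
\delta \ := \ \tfrac12\big(\tfrac14-r_Z\big)\,,
\qquad
\rho \ := \ r_Z+\delta \ = \ \tfrac14-\delta\,.
\end{align}

\begin{definition}\label{def:adm}
A \emph{family} is a map $H(z)=\Hph+W(z)$, with
$W:D(\frac14)\to\cB(\fF)$ holomorphic, together with a splitting
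\begin{align}
W(z) \ = \ u_z(\Hph)+V(z)\,,\qquad u_z(0)=z\,,\qquad \vev{V(z)}=0\,,
\end{align}
where the $u_z$ are bounded Borel functions. Put
$\eps:=\sup_z\|V(z)\|$. For $\alpha>0$, the family is
\emph{$\alpha$-admissible} if
\begin{gather}
|u_z(r)| \ \le \ |z|+\tfrac1{10}r
\qquad\text{for } r\ge0,\ |z|\le\tfrac14e^{-\alpha},
\label{eq:adm1}\\
e^\alpha\eps \ \le \ \tfrac1{10}\,,
\qquad
10\,e^{2\alpha}\eps^2 \ < \ \delta\,.
\label{eq:adm2}
\end{gather}
\end{definition}

\begin{remark}[The kernels of \cite{BBG25} are admissible]\label{rem:kernels}
Let $\Pred=\mathbf{1}_{[0,1]}(\Hph)$, let $B$ be the unit ball of
$\mathbb{R}^3$, and fix $\mu>0$ and $0<\xi<1$. The operators studied
in \cite{BBG25} are the sums $\mathbb{H}[\uw]$ over $m,n\ge0$ of the
monomials
\[
\Pred\int_{B^{m+n}}\prod_{j\le m}a^*(k_j)\;w_{m,n}(\Hph;K)\,
\prod_{j>m}a(k_j)\,\frac{dK}{\prod_j|k_j|^{1/2}}\;\Pred\,,
\]
where $K=(k_1,\dots,k_{m+n})$. By \cite[Theorem~3.1]{BCFS03}, such a
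monomial has operator norm at most
\[
\|w_{m,n}\| \ := \ \bigg(\int_{B^{m+n}}
\|w_{m,n}(\cdot\,;K)\|_{C^1[0,1]}^2\,
\frac{dK}{\prod_j|k_j|^{3+2\mu}}\bigg)^{1/2},
\]
with $\|f\|_{C^1[0,1]}=|f(0)|+\max|f'|$. The kernel $\uw$ depends
holomorphically on $z$ in the norm
$\|\uw\|^{(\xi)}=\sum\xi^{-m-n}\|w_{m,n}\|$, and $\|\uw\|_Z^{(\xi)}$
is the maximum of $\|\uw\|^{(\xi)}+\|\partial_z\uw\|^{(\xi)}$ over
$|z|\le\frac14$. Let $\uw_{(I)}$ be the part with $m+n\ge1$, and put
$\eps_w=\xi\|\uw_{(I)}\|^{(\xi)}_Z$. The hypotheses at scale $\alpha$
in \cite[Theorem~4.6]{BBG25} include $w_{0,0}(z,0)=z$ and
\begin{gather*}
\max_{0\le r\le1}|\partial_rw_{0,0}(z,r)-1|<\tfrac1{10}
\qquad\text{for } |z|\le\tfrac14e^{-\alpha},\\
(10e^\alpha\eps_w)^2\big(2+\|\uw\|_Z^{(\xi)}\big)<\tfrac18\,,
\qquad
\eps_w^2<\tfrac1{20}e^{-2\alpha}\big(\tfrac14-r_Z\big)\,.
\end{gather*}
Take $u_z(r)=(w_{0,0}(z,r)-r)\mathbf{1}_{[0,1]}(r)$ and
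$V(z)=\mathbb{H}[\uw_{(I)}(z)]$. Then $\vev{V(z)}=0$ and
$\eps\le\eps_w$. The first line above implies \eqref{eq:adm1}, and the
second implies \eqref{eq:adm2}. Hence $\mathbb{H}[\uw]$ is
$\alpha$-admissible. In the same way we cover the ``sufficiently
small'' kernels of \cite[Theorems~2.13 and~2.15]{BBG25}. Kernels play
no further role in the proofs.
\end{remark}

\subsubsection{The Rescaled Map}

Let $\Gamma_\alpha$ be the second quantization of the unitary dilation
$\psi(k)\mapsto e^{-3\alpha/2}\psi(e^{-\alpha}k)$, and let
$S_\alpha(A)=e^\alpha\Gamma_\alpha A\Gamma_\alpha^*$. Then
$S_\beta S_\alpha=S_{\alpha+\beta}$ and, for Borel functions $g$,
\begin{align}\label{eq:scaling}
\Gamma_\alpha\Omega=\Omega\,,\qquad
\Gamma_\alpha\,g(\Hph)\,\Gamma_\alpha^*=g(e^{-\alpha}\Hph)\,,\qquad
S_\alpha(\Hph)=\Hph\,.
\end{align}
We fix cutoffs $(\chi_\alpha)_{\alpha>0}$ such that
\begin{align}\label{eq:cocycle}
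\chi_{\alpha+\beta}(r)=\chi_\beta(e^\alpha r)\,\chi_\alpha(r)\,,
\qquad
\chi_\alpha=1\ \text{ on }[0,\tfrac12e^{-\alpha}]\,.
\end{align}
If all $\chi_\alpha$ and $\bchi_\alpha$ are smooth, this is a
\emph{smooth family} in the sense of \cite{BBG25}. The proofs do not
use smoothness. The \emph{rescaled Feshbach--Schur map} is
$\hcR_\alpha:=S_\alpha\circ F_{\chi_\alpha}$, with
$\dom\hcR_\alpha:=\dom F_{\chi_\alpha}$.

\subsubsection{Main Theorems}

\begin{definition}\label{def:E}
For a family $H$, set $Q_\alpha(z):=\vev{\hcR_\alpha(H(z))}$ whenever
$H(z)\in\dom\hcR_\alpha$. An open set $\cU\subset D(\frac14)$ is a
\emph{window} for $H$ at scale $\alpha$ if $Q_\alpha$ is defined on
$\cU$ and maps $\cU\cap Q_\alpha^{-1}(D(r_Z))$ biholomorphically onto
$D(r_Z)$. The inverse map $\boE_{\alpha,H}$ is the
\emph{renormalization of the spectral parameter}, and the
\emph{renormalization map} is
\begin{align}
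\cR_\alpha(H)(\zeta) \ := \ \hcR_\alpha\big(H(\boE_{\alpha,H}(\zeta))\big)\,,
\qquad \zeta\in D(r_Z)\,.
\end{align}
\end{definition}

\begin{prop}\label{prop:E}
If $H$ is $\alpha$-admissible, then $D(\frac14e^{-\alpha})$ is a
window at scale $\alpha$. More precisely, $Q_\alpha$ is defined on
this disc and maps $D(\frac14e^{-\alpha})\cap Q_\alpha^{-1}(D(\rho))$
biholomorphically onto the larger disc $D(\rho)\supset D(r_Z)$. The
inverse satisfies
\begin{align}\label{eq:Ebound}
\big|e^\alpha\,\boE_{\alpha,H}(\zeta)-\zeta\big|
\ \le \ 10\,e^{2\alpha}\eps^2 \ < \ \delta\,,
\qquad \zeta\in D(\rho)\,.
\end{align}
\end{prop}

This is the window of \cite[Definition~2.12]{BBG25}, and we use it for
the two single steps in the following hypothesis.

\begin{hypo}\label{hyp:main}
Let $\alpha,\beta>0$. The family $H$ is $\alpha$-admissible, the
family $\tH$ is $\beta$-admissible, and
$\tH(\zeta)=\cR_\alpha(H)(\zeta)$ for $\zeta\in D(r_Z)$.
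\end{hypo}

\begin{theorem}[Main Theorem: Spectral Parameter]\label{thm:spec}
Assume Hypothesis~\ref{hyp:main}. Then
$\cU:=\boE_{\alpha,H}\big(D(e^{-\beta}\rho)\big)$ is a window for $H$
at scale $\alpha+\beta$, and
\begin{align}\label{eq:main-E}
\boE_{\alpha+\beta,H} \ = \ \boE_{\alpha,H}\circ\boE_{\beta,\tH}
\qquad\text{on } D(r_Z)\,.
\end{align}
If $H$ is also $(\alpha+\beta)$-admissible, then the window
$D(\frac14e^{-\alpha-\beta})$ gives the same function
$\boE_{\alpha+\beta,H}$.
\end{theorem}

\begin{theorem}[Main Theorem: Flow Property]\label{thm:flow}
Assume Hypothesis~\ref{hyp:main}, so that $\cR_\beta\circ\cR_\alpha(H)$
is defined as $\cR_\beta(\tH)$. Then
\begin{align}\label{eq:main-R}
\big(\cR_\beta\circ\cR_\alpha(H)\big)(\zeta) \ = \ \cR_{\alpha+\beta}(H)(\zeta)
\qquad\text{for all }\zeta\in D(r_Z)\,.
\end{align}
\end{theorem}

\begin{remark}\label{rem:branch}
In \cite{BBG25} the function $\boE_{\gamma}$ is constructed only for
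kernels that are small at scale $\gamma$, while the main theorems do
not assume smallness at scale $\alpha+\beta$. The proof there shows
that the right side of \eqref{eq:main-E} is a right inverse of
$Q_{\alpha+\beta}$, and identifies it with $\boE_{\alpha+\beta}$ on
that ground. Theorem~\ref{thm:spec} contains this conclusion with no
added assumption. Its last sentence covers the case in which
$\boE_{\alpha+\beta}$ is constructed in one step. The window
$D(\frac14e^{-\alpha-\beta})$ cannot be used in all cases, because it
may miss the values of the right side of \eqref{eq:main-E}; see
Section~\ref{sec:example}.
\end{remark}

\section{Proofs of Section~\ref{sec:res-SFM}: The Smooth
Feshbach--Schur Map}\label{sec:SFM}

We use a standard fact. Let $A:X\to Y$ and $B:Y\to X$ be bounded. Then
$1+BA$ is invertible if and only if $1+AB$ is, and in this case
\begin{align}\label{eq:AB}
(1+BA)^{-1} = 1-B(1+AB)^{-1}A\,,
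\qquad
(1+BA)^{-1}B = B(1+AB)^{-1}.
\end{align}
Both formulas are checked by multiplying with $1+BA$, using
$(1+BA)B=B(1+AB)$ and $A(1+BA)=(1+AB)A$. The equivalence follows by
symmetry in $A$ and $B$.

For a cutoff $\chi$, define the bounded operator
\begin{align}
G_\chi \ := \ g_\chi(T)\,,\qquad
g_\chi(r) \ := \ \frac{1-\chi(r)^2}{r}\,,\qquad g_\chi(0):=0\,.
\end{align}

\begin{lemma}\label{lem:G}
The operator $H=T+W$ lies in $\dom F_\chi$ if and only if $1+G_\chi W$
is invertible on $\fH$, and then
\begin{align}\label{eq:FG}
F_\chi(H) \ = \ T+\chi W(1+G_\chi W)^{-1}\chi\,.
\end{align}
\end{lemma}

\begin{proof}
Take $A=\bchi W:\fH\to\fH_\bchi$ and
$B=\bchi T_\bchi^{-1}:\fH_\bchi\to\fH$. Then $BA=G_\chi W$ and
$H_\bchi=(1+AB)T_\bchi$, which proves the equivalence. The first
formula in \eqref{eq:AB} reads
$(1+G_\chi W)^{-1}=1-\bchi H_\bchi^{-1}\bchi W$. Inserting it into
\eqref{eq:FG} gives \eqref{eq:F}.
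\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Put $M=W(1+G_\chi W)^{-1}$, so that $F_\chi(H)=T+\chi M\chi$. The
identity $1-(\chi'\chi)^2=(1-\chi^2)+\chi^2(1-\chi'^2)$ gives
$G_{\chi'\chi}=G_\chi+\chi G_{\chi'}\chi$. Since $W=M(1+G_\chi W)$, we
obtain
\begin{align}\label{eq:factor}
1+G_{\chi'\chi}W \ = \ (1+\chi G_{\chi'}\chi M)\,(1+G_\chi W)\,.
\end{align}
The second factor is invertible. The first is $1+BA$ with $B=\chi$ and
$A=G_{\chi'}\chi M$, so it is invertible exactly when
$1+AB=1+G_{\chi'}\,\chi M\chi$ is. By Lemma~\ref{lem:G}, this is the
assertion about domains. If these operators are invertible, then
\eqref{eq:factor} and the second formula in \eqref{eq:AB} give
\[
\chi W(1+G_{\chi'\chi}W)^{-1}\chi
\ = \ \chi M(1+BA)^{-1}B
\ = \ \chi M\chi\,(1+G_{\chi'}\,\chi M\chi)^{-1}.
\]
Multiply by $\chi'$ on both sides and add $T$. By \eqref{eq:FG}, the
left side becomes $F_{\chi'\chi}(H)$ and the right side becomes
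$F_{\chi'}(T+\chi M\chi)$.
\end{proof}

\section{Proofs of Section~\ref{sec:res-RF}: The Renormalization
Flow}\label{sec:RG}

\subsection{The Rescaled Map}\label{sec:rescaled}

\begin{cor}\label{cor:semi}
If $H\in\dom\hcR_\alpha$ and $\hcR_\alpha(H)\in\dom\hcR_\beta$, then
$H\in\dom\hcR_{\alpha+\beta}$ and
$\hcR_{\alpha+\beta}(H)=\hcR_\beta(\hcR_\alpha(H))$.
\end{cor}

\begin{proof}
Let $\chi'(r)=\chi_\beta(e^\alpha r)$. By \eqref{eq:scaling},
$\Gamma_\alpha\chi'\Gamma_\alpha^*=\chi_\beta$ and
$\Gamma_\alpha G_{\chi'}\Gamma_\alpha^*=e^\alpha G_{\chi_\beta}$. Hence
Lemma~\ref{lem:G} gives
$F_{\chi_\beta}\circ S_\alpha=S_\alpha\circ F_{\chi'}$, with equal
domains. Since $\chi'\chi_\alpha=\chi_{\alpha+\beta}$,
Theorem~\ref{thm:comp} shows that $H\in\dom F_{\chi_{\alpha+\beta}}$
and
\[
\hcR_\beta(\hcR_\alpha(H))
\ = \ S_\beta S_\alpha\,F_{\chi'}\big(F_{\chi_\alpha}(H)\big)
\ = \ S_{\alpha+\beta}\,F_{\chi_{\alpha+\beta}}(H)\,.\qedhere
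\]
\end{proof}

\subsection{Renormalization of the Spectral Parameter}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Let $|z|\le\frac14e^{-\alpha}$, and write $G=G_{\chi_\alpha}$,
$W=W(z)$, $V=V(z)$. The function $g_{\chi_\alpha}(r)$ vanishes for
$r\le\frac12e^{-\alpha}$ and is at most $1/r$. Thus
$\|G\|\le2e^\alpha$ and, by \eqref{eq:adm1} and \eqref{eq:adm2},
\[
\|GW\| \ \le \ 2e^\alpha|z|+\tfrac1{10}+2e^\alpha\eps \ \le \ \tfrac45\,.
\]
By Lemma~\ref{lem:G}, $\hcR_\alpha(H(z))-\Hph$ is therefore defined
and holomorphic in a neighbourhood of the closed disc
$|z|\le\frac14e^{-\alpha}$. On this disc, $K:=(1+GW)^{-1}G$ has norm
at most $10e^\alpha$.

Since $G=G^*$, $G\Omega=0$ and $K=G(1-WK)$, we have
$K\Omega=K^*\Omega=0$. Moreover, $W\Omega=z\Omega+V\Omega$ and
$W^*\Omega=\bar z\Omega+V^*\Omega$. Now use \eqref{eq:FG} with
$W(1+GW)^{-1}=W-WKW$, together with
$\chi_\alpha\Omega=\Gamma_\alpha\Omega=\Omega$ and $\Hph\Omega=0$.
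This gives $Q_\alpha(z)=e^\alpha\big(z-\vev{VKV}\big)$, and so
\begin{align}\label{eq:Qbound}
|Q_\alpha(z)-e^\alpha z| \ \le \ 10\,e^{2\alpha}\eps^2 \ < \ \delta\,.
\end{align}
If $\zeta\in D(\rho)$, then $|e^\alpha z-\zeta|>\delta$ on the circle
$|z|=\frac14e^{-\alpha}$. By Rouch\'e's theorem, $Q_\alpha-\zeta$ has
exactly one zero in $D(\frac14e^{-\alpha})$. A holomorphic bijection
between open subsets of $\mathbb{C}$ is biholomorphic, and
\eqref{eq:Ebound} is \eqref{eq:Qbound} at $z=\boE_{\alpha,H}(\zeta)$.
\end{proof}

\subsection{The Flow Property}\label{sec:flow}

\begin{proof}[Proof of Theorems~\ref{thm:spec} and \ref{thm:flow}]
Write $\boE=\boE_{\alpha,H}$ and $\tE=\boE_{\beta,\tH}$, and let
$\tQ_\beta$ be the function $Q_\beta$ of the family $\tH$. The
equality $\hcR_\alpha(H(\boE(y)))=\tH(y)$ holds for $y\in D(r_Z)$ by
hypothesis. It extends to $D(\rho)$ by the identity theorem, since
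both sides minus $\Hph$ are holomorphic there. For
$y\in D(e^{-\beta}\rho)$ we have $\tH(y)\in\dom\hcR_\beta$, by
Proposition~\ref{prop:E}. Corollary~\ref{cor:semi} thus gives
$H(\boE(y))\in\dom\hcR_{\alpha+\beta}$ and
\begin{align}\label{eq:key}
\hcR_{\alpha+\beta}\big(H(\boE(y))\big) \ = \ \hcR_\beta\big(\tH(y)\big)\,,
\qquad y\in D(e^{-\beta}\rho)\,.
\end{align}

Taking vacuum expectations, we get
$Q_{\alpha+\beta}\circ\boE=\tQ_\beta$ on $D(e^{-\beta}\rho)$. By
\eqref{eq:Ebound} for $\tH$, the function $\tE$ maps $D(r_Z)$ into
$D(e^{-\beta}\rho)$. This disc is therefore a window for $\tH$ at
scale $\beta$, with the same inverse $\tE$. Since $\boE$ maps it
biholomorphically onto $\cU$, the set $\cU$ is a window for $H$ at
scale $\alpha+\beta$, with inverse $\boE\circ\tE$. This proves
\eqref{eq:main-E}. Putting $y=\tE(\zeta)$ in \eqref{eq:key} proves
\eqref{eq:main-R}.

Finally, suppose that $H$ is also $(\alpha+\beta)$-admissible. Then
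$10e^{2\alpha}\eps^2<e^{-\beta}\delta$, and \eqref{eq:Ebound} gives,
for $\zeta\in D(r_Z)$,
\[
|\boE(\tE(\zeta))| \ < \ e^{-\alpha}\big(e^{-\beta}\rho+e^{-\beta}\delta\big)
\ = \ \tfrac14e^{-\alpha-\beta}.
\]
So $\boE(\tE(\zeta))$ is the unique solution of
$Q_{\alpha+\beta}(z)=\zeta$ in $D(\frac14e^{-\alpha-\beta})$, and the
two windows give the same function.
\end{proof}

\subsection{An Example on the Choice of Window}\label{sec:example}

We show that the hypotheses of \cite[Theorem~4.6]{BBG25} do not force
$\boE_{\alpha,H}\circ\boE_{\beta,\tH}$ to take its values in
$D(\frac14e^{-\alpha-\beta})$.

Let $\theta$ be smooth, equal to $0$ on $[0,\frac12]$, equal to
$\frac\pi2$ on $[1,\infty)$, and strictly increasing in between. Then
$\chi_s(r)=\cos\theta(e^sr)/\cos\theta(r)$, with $0/0:=0$, is a smooth
family, and $\chi_s$ vanishes on $[e^{-s},\infty)$. Fix $\alpha$ with
$e^{-\alpha}\le\frac14$. Let $f$ be the indicator function of the
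shell $\frac12<|k|<\frac34$, and put
\[
W(z) \ = \ \Pred\big(z+\lambda a^*(f)+\lambda a(f)\big)\Pred\,.
\]
For small $\lambda>0$, its kernel meets all the smallness conditions
at scale $\alpha$. For $|z|\le\frac13e^{-\alpha}$, Lemma~\ref{lem:G}
shows that $H(z)$ lies in the domains of $F_{\chi_\alpha}$ and of
$F_P$, where $P=\mathbf{1}_{[0,1/4]}$.

States in $\Ran P$ contain no boson in the shell, and states in
$\Ran\Pred$ contain at most one. Starting from $\Ran P$, the
interaction can thus only create one such boson and then absorb it
again. Hence $F_P(H(z))=\Hph+Pv_z(\Hph)$, where
\[
v_z(r) \ = \ z-\lambda^2\int\frac{f(k)\,dk}{r+|k|+z}\,.
\]
Since $\chi_\alpha P=\chi_\alpha$, Theorem~\ref{thm:comp} and
\eqref{eq:FG} give
\[
F_{\chi_\alpha}(H(z)) \ = \ \Hph+
\Big(\frac{\chi_\alpha^2\,v_z}{1+g_{\chi_\alpha}v_z}\Big)(\Hph)\,,
\qquad
Q_\alpha(z)=e^\alpha v_z(0)\,.
\]
For small $\lambda$, Rouch\'e's theorem on $|z|=\frac13e^{-\alpha}$
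extends $\boE_{\alpha,H}(\zeta)=e^{-\alpha}\zeta+O(\lambda^2)$ to
$D(\frac3{10})$. We obtain
$\tH(\zeta)=\Hph+\tilde u_\zeta(\Hph)$, where $\tilde u_\zeta(r)$ is
holomorphic in $\zeta\in D(\frac3{10})$, smooth in $r$, and zero for
$r\ge1$. It satisfies $\tilde u_\zeta(0)=\zeta$ and
$\|\partial_r\tilde u_\zeta\|_\infty=O(|\zeta|+\lambda^2)$.

The kernel of $\tH$ has no interaction part. For a fixed small
$\lambda$, it therefore meets all the conditions at every sufficiently
large scale $\beta$, and $\boE_{\beta,\tH}(0)=0$. But $v_0(0)\ne0$, so
\[
\boE_{\alpha,H}\big(\boE_{\beta,\tH}(0)\big) \ = \ \boE_{\alpha,H}(0) \ \ne \ 0\,.
\]
This number does not depend on $\beta$, and it lies outside
$D(\frac14e^{-\alpha-\beta})$ once $\beta$ is large.

\end{document}
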